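\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Que}[Prop]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Canonical height spectra]{Rigidity of canonical height spectra of polynomials: a proof by point counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over a number field $K$, not conjugate to a power map or, up to sign, to a Chebyshev polynomial. Let $S$ be a finite set of places outside which $f$ has good reduction. We prove that the set of real numbers occurring as canonical heights of $S$-integers determines $K$, $S$ and the canonical height function, up to isomorphism. Two such sets either coincide or meet in a set of density zero.

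The same holds for the heights of all points of $K$, provided that the filled Julia sets have boundary of measure zero. These are unmarked versions of a theorem of Kawaguchi and Silverman. No relation between the degrees of the polynomials being compared is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The standard facts on canonical heights and Julia sets used below can be found in \cite{Silverman} and \cite{Milnor}. Let $K$ be a number field of degree $n$, and let $f\in K[z]$ have degree $d\ge2$. We call $f$ \emph{integrable} if it is affinely conjugate over $\overline K$ to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial.

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and put $n_v=[K_v:\Q_v]$. The local and global canonical heights are
\[
G_{f,v}(z)=\lim_{k\to\infty}d^{-k}\log^+|f^k(z)|_v,
\qquad
\hh_f(x)=\frac1n\sum_v n_vG_{f,v}(x).
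\]
The function $G_{f,v}$ is continuous and differs from $\log^+|z|_v$ by a bounded amount. Likewise $\hh_f=h+O(1)$, where $h$ is the absolute logarithmic Weil height. Let $S_f$ consist of the archimedean places and of the finite places at which $f$ has a non-integral coefficient or a non-unit leading coefficient. For $v\notin S_f$ we have $G_{f,v}=\log^+|z|_v$.

\begin{Def}\label{def:system}
A \emph{system} over $K$ is a pair $(R,f)$, with $f\in K[z]$ non-integrable of degree at least two, of one of the following types.
\begin{enumerate}
\item[(I)] $R$ is the ring of $S$-integers of $K$ for a finite set $S\supset S_f$.
\item[(II)] $R=K$, and for each $v\in S_f$ the boundary in $K_v$ of $\{z\in K_v:G_{f,v}(z)=0\}$ has Haar measure zero.
\end{enumerate}
Its \emph{height spectrum} is the set $\Sigma(R,f)=\{\hh_f(x):x\in R\}\subset\R$, taken without multiplicities.
\end{Def}

Let $(R',g)$ be a second system, over a field $L$ of degree $m$. Consider a field isomorphism $\iota\colon K\to L$ and a polynomial $\mu\in L[z]$ of degree one such that $\mu\circ\iota(f)\circ\mu^{-1}$ and $g$ have the same Julia set under some embedding of $L$ in $\C$. We denote by $\cM(f,g)$ the set of maps $\theta=\mu\circ\iota\colon K\to L$ obtained in this way. This set is finite, and its elements satisfy $\hh_g\circ\theta=\hh_f$ (Proposition~\ref{prop:sym}). An \emph{isomorphism} of systems is a map $\theta\in\cM(f,g)$ with $\theta(R)=R'$.

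We use the following notation. For $T\ge1$ put
\[
R(T)=\{x\in R:\hh_f(x)\le T\},
\]
define $R'(T)$ in the same way using $g$, and set $N(T)=\max(\#R(T),\#R'(T))$. A point $x$ \emph{escapes} if $G_{f,v}(x)>0$ for some archimedean $v$. We write $R^+(T)$ for the set of escaping points of $R(T)$. Implied constants may depend on the systems and on any parameters that have been fixed, but never on $T$.

Isomorphic systems have the same spectrum. We are concerned with the converse, which is an arithmetic counterpart of the problem of recovering a manifold from the set of lengths of its closed geodesics.

\begin{Que}\label{que}
Is a system determined up to isomorphism by its height spectrum?
\end{Que}

\begin{Rem}\label{rem:hyp}
Integrable polynomials have to be excluded: for $f=z^2$, the heights of the points of $\Z$ and of $\Q$ form the same set. Every non-integrable polynomial belongs to systems of type (I). The pair $(K,z^2+1)$ is a system of type (II) for every $K$. Indeed, $S_f$ contains only archimedean places, every real orbit is unbounded, and the complex Julia set is hyperbolic and so has area zero.
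\end{Rem}

We answer Question~\ref{que} affirmatively, and show that a positive proportion of the spectrum is already enough.

\begin{Thm}\label{thm:main}
For two systems $(R,f)$ and $(R',g)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma(R,f)=\Sigma(R',g)$.
\item[(b)] $\displaystyle\limsup_{T\to\infty}N(T)^{-1}\,\#\bigl(\Sigma(R,f)\cap\Sigma(R',g)\cap[0,T]\bigr)>0$.
\item[(c)] The two systems are isomorphic.
\end{enumerate}
\end{Thm}

The Dedekind zeta function does not determine a number field (see \cite{Perlis}). The height spectrum does, and we can also compute its size.

\begin{Thm}\label{thm:size}
\leavevmode
\begin{enumerate}
\item A number field $K$ is determined up to isomorphism by the set of real numbers $\{\hh_{z^2+1}(x):x\in K\}$.
\item For every system $(R,f)$ we have $\#R^+(T)\asymp\#R(T)$ and
\[
\#\bigl(\Sigma(R,f)\cap[0,T]\bigr)\sim\frac{\#R^+(T)}{\#\Aut(R,f)}\qquad(T\to\infty).
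\]
\end{enumerate}
\end{Thm}

Both results are derived in Section~\ref{sec:deduce} from the next theorem. It says that, once a small proportion of the points is removed, every coincidence between heights of escaping points comes from $\cM(f,g)$.

\begin{Thm}\label{thm:count}
Let $(R,f)$ and $(R',g)$ be systems and let $\eta>0$. For all large $T$ there are sets $E\subset R(T)$ and $E'\subset R'(T)$, each of size at most $\eta N(T)$, with the following property. If
\[
x\in R^+(T)\setminus E,\qquad y\in R'(T)\setminus E',\qquad \hh_f(x)=\hh_g(y),
\]
then $y=\theta(x)$ for some $\theta\in\cM(f,g)$.
\end{Thm}

A coincidence of heights gives a rational point on a hypersurface defined by the complex Green functions of $f$ and $g$. Following the strategy of Pila and Zannier \cite{PZ}, we use the Pila--Wilkie theorem to place these points on few algebraic varieties. We then classify those varieties. This rests on an elimination procedure of Abel, familiar from web geometry \cite{Pirio}, and on Zdunik's theorem on the measure of maximal entropy \cite{Zdunik}.

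Kawaguchi and Silverman \cite{KS} studied the marked problem, in which $\hh_f$ and $\hh_g$ are assumed equal as functions, and solved it for polynomials. Polynomials sharing a Julia set had been described by Baker and Eremenko \cite{BE} and by Beardon \cite{Beardon}. In Question~\ref{que} no correspondence between the points, or even between the fields, is given. We know of no earlier treatment of it.

The closest work on the values themselves is that of Nguyen \cite{Nguyen}. He uses an auxiliary polynomial to study multiplicative relations among values of B\"ottcher coordinates of polynomials of a common degree. In that setting his results concern individual points, and so are more precise than any counting statement. His method iterates all the polynomials simultaneously, and does not apply when their degrees are multiplicatively independent. Our proof makes no use of such an iteration. Point counting was applied to a single B\"ottcher coordinate by Boxall, Jones and Schmidt \cite{BJS}.

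We do not know how to remove the measure condition in (II). Our argument gives no control over points that escape extremely slowly, and the condition ensures that these are rare. Nor do we treat rational maps other than polynomials.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:size}}\label{sec:deduce}

We first prove three propositions that do not depend on Theorem~\ref{thm:count}, and then make the deduction. For a large fixed constant $C$ let
\[
\cB(T)=\{a\in\cO_K:|\sigma a|\le Ce^T\text{ for all }\sigma\colon K\to\C\}.
\]
In type (I) we put $s=\#S$. By a \emph{hypersurface} we mean the zero set of a non-zero polynomial on $K\otimes\C\simeq\C^n$, or on $L\otimes\C$.

\begin{Prop}\label{prop:boxes}
Let $(R,f)$ be a system and let $T$ be large.
\begin{enumerate}
\item In type \textup{(I)}, $\#R(T)\asymp e^{nT}T^{s-1}$, and $R(T)$ is covered by $O(T^{s-1})$ sets $\lambda\cB(T)$ with $\lambda\in K^\times$. For fixed $M$ and $w\in S$, only $o(\#R(T))$ points of $R(T)$ satisfy $|x|_w\le M$.
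\item In type \textup{(II)}, $\#R(T)\asymp e^{2nT}$, and every point of $R(T)$ is a quotient of two elements of $\cB(T)$.
\item A hypersurface of degree at most $D$ contains $O(e^{-T}\#R(T))$ points of $R(T)$. The constant depends on the hypersurface only through $D$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Given $x\in R(T)$, choose integers $t_v\ge n_v\log^+|x|_v$, for $v\in S$, whose sum is $\lceil nT\rceil+c_0$ with $c_0$ fixed. There are $O(T^{s-1})$ possible tuples $(t_v)$. By the $S$-unit theorem, for each tuple there is $u\in R^\times$ with
\[
n_v\log|u|_v=
\begin{cases}
t_v+O(1)&\text{for finite }v\in S,\\
t_v-n_vT+O(1)&\text{for archimedean }v.
\end{cases}
\]
Then $qx/u\in\cB(T)$ for a fixed positive integer $q$. This gives the covering and the upper bound. If $|x|_w\le M$ and $s\ge2$, we may take $t_w$ to be constant, which leaves $O(T^{s-2})$ tuples. If $s=1$, only finitely many $x\in R$ satisfy $|x|_w\le M$.

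For the lower bound, note that there are $\gg e^{nT}$ elements $a\in\cO_K$ prime to $S$ with $e^T/2\le|\sigma a|\le e^T$ for all $\sigma$. There are also $\gg T^{s-1}$ units $u\in R^\times$ with $|u|_v\ge1$ for all finite $v\in S$ and $|\sigma u|\ge2e^{-T}$ for all $\sigma$. The products $ua$ satisfy $h(ua)\le T$, and each arises boundedly often.

(2) The count is Schanuel's theorem \cite{Schanuel}. Write $x=a/b$, where the ideal $(a,b)$ belongs to a fixed set of integral representatives of the class group. Then $\prod_\sigma\max(|\sigma a|,|\sigma b|)\ll e^{nT}$. Multiplying $a$ and $b$ by a unit makes the factors comparable.

(3) Let $P$ define the hypersurface. In type (I), $P(\lambda a)$ is a non-zero polynomial of bounded degree in the $n$ integer coordinates of $a$. In type (II), the same is true of $N_{K/\Q}(b)^DP(a/b)$ in the $2n$ coordinates of $(a,b)$. Such a polynomial vanishes on a proportion $O(e^{-T})$ of the integer points of a cube of side $\asymp e^T$.
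\end{proof}

For $0<\delta<1$, call $x\in K$ \emph{$\delta$-regular} if $G_{f,v}(x)\notin(0,\delta)$ for all $v\in S_f$.

\begin{Prop}\label{prop:regular}
Let $(R,f)$ be a system.
\begin{enumerate}
\item For each $\eta>0$ there is $\delta$ such that, for large $T$, all but $\eta\,\#R(T)$ points of $R(T)$ are $\delta$-regular.
\item For each $\delta$ there is an integer $\nu\ge1$ such that
\[
r(x):=\exp\Bigl(\nu\sum_{v\nmid\infty}n_vG_{f,v}(x)\Bigr)
\]
is an integer for every $\delta$-regular $x$.
\item The function $\hh_f$ takes $o(\#R(T))$ values on $R(T)\setminus R^+(T)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The inequality $G_{f,v}(x)<1$ bounds $|x|_v$, so type (I) follows from Proposition~\ref{prop:boxes}(1).

In type (II), fix $v\in S_f$ and let $Z_\delta$ be the closure of $\{0<G_{f,v}<\delta\}$ in $K_v$. As $\delta\to0$ these compact sets decrease to the boundary in Definition~\ref{def:system}, so their measure tends to zero. We count the pairs $(a,b)\in\cB(T)^2$ with $a\in bZ_\delta$. This is a closed condition, invariant under scaling. If $v$ is finite, $\cB(T)^2$ becomes equidistributed in $\cO_v^2$. If $v$ is archimedean, $e^{-T}\cB(T)^2$ becomes equidistributed in a fixed compact convex subset of $(K\otimes\R)^2$. In both cases the upper density of the pairs in question is at most the measure of a compact set. By Fubini's theorem that measure tends to zero with $\delta$.

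(2) Let $v$ lie above the prime $p$. If $v\notin S_f$, then $n_vG_{f,v}(x)\in\Z_{\ge0}\log p$. Suppose $v\in S_f$, and let $c$ be the leading coefficient of $f$. Whenever $G_{f,v}(z)$ is large enough,
\[
G_{f,v}(z)=\log|z|_v+\frac{\log|c|_v}{d-1}.
\]
If $G_{f,v}(x)\ge\delta$, this applies to $z=f^k(x)$ for some $k$ depending only on $\delta$ and $f$. Hence $n_vG_{f,v}(x)=d^{-k}n_vG_{f,v}(z)$ is a non-negative rational multiple of $\log p$ with bounded denominator.

(3) In type (I) the points themselves number $o(\#R(T))$, by Proposition~\ref{prop:boxes}(1). In type (II), let $x$ be $\delta$-regular and non-escaping. The proof of (2) shows that $\exp(n\hh_f(x))$ is a positive integer times an element of a finite set depending on $\delta$. Such points give $O(e^{nT})=o(\#R(T))$ values. The remaining points give at most $\eta\,\#R(T)$ values by (1), and $\eta$ is arbitrary.
\end{proof}

\begin{Prop}\label{prop:sym}
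The set $\cM(f,g)$ is finite. Each $\theta\in\cM(f,g)$ carries the local heights of $f$ to those of $g$, so that $\hh_g\circ\theta=\hh_f$. If $\theta(R)\ne R'$, then
\[
\#\{x\in R(T):\theta(x)\in R'\}=o(N(T)).
\]
\end{Prop}

\begin{proof}
We use two facts from \cite{BE,Beardon}. The group $\Gamma$ of affine maps preserving the Julia set of a non-integrable complex polynomial is finite. If two polynomials $P,Q$ of degree at least two have that Julia set, then $P\circ Q=\gamma\circ Q\circ P$ for some $\gamma\in\Gamma$.

The first fact shows that $\cM(f,g)$ is finite. Let $\theta=\mu\circ\iota$ and $F=\mu\circ\iota(f)\circ\mu^{-1}$. The second fact gives $F^k\circ g=\gamma_k\circ g\circ F^k$, where the $\gamma_k$ lie in a finite set and necessarily have coefficients in $L$. Letting $k\to\infty$, we get $G_{F,w}\circ g=\deg(g)\,G_{F,w}$ on $\overline{L_w}$ for every place $w$ of $L$. Since $G_{F,w}-G_{g,w}$ is bounded, it vanishes. This proves the second assertion. It also shows that the Julia sets agree under every embedding, so that $\Aut(R,f)$ is a group.

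For the last assertion identify $K$ with $L$ through $\iota$. If both systems have type (II), then $\theta(R)=R'$. If exactly one does, the system of type (I) has only $o(N(T))$ points of height at most $T$.

Suppose both have type (I), with sets of places $S$ and $S'$. If $S=S'$, then $\theta(R)=R'$, because each ring is defined by the vanishing of the local heights outside $S$. If $S\ne S'$, there is a fixed positive integer $q$ such that $qx$ is an $(S\cap S')$-integer whenever $x\in R$ and $\theta(x)\in R'$. The proof of Proposition~\ref{prop:boxes}(1) bounds the number of such $x\in R(T)$ by $O(e^{nT}T^{\#(S\cap S')-1})=o(N(T))$.
\end{proof}

We now assume Theorem~\ref{thm:count}, and begin with Theorem~\ref{thm:size}(2). Fix an integer $c$ larger than the diameter of a complex filled Julia set of $f$. For every $x\in R$, at least one of $x$ and $x+c$ escapes, and their heights differ by $O(1)$. Proposition~\ref{prop:boxes} therefore gives $\#R^+(T)\asymp\#R(T)$.

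The finite group $\Aut(R,f)$ acts on $R^+(T)$ and preserves heights. The fixed points of a non-trivial element lie on a hyperplane, so the number of orbits is asymptotic to $\#R^+(T)/\#\Aut(R,f)$. Apply Theorem~\ref{thm:count} with $(R',g)=(R,f)$. Discard the orbits that meet $E\cup E'$. Discard also those containing a point $x$ with $\theta(x)\in R$ for some $\theta\in\cM(f,f)\setminus\Aut(R,f)$. By Proposition~\ref{prop:sym} we have discarded at most $(2\eta+o(1))\#R(T)$ orbits, and the remaining orbits have distinct heights. Since $\eta$ is arbitrary, the asymptotic formula follows from Proposition~\ref{prop:regular}(3).

We turn to Theorem~\ref{thm:main}. Proposition~\ref{prop:sym} shows that (c) implies (a), and the formula just proved shows that (a) implies (b). Suppose that (c) fails, and consider a common value $\hh_f(x)=\hh_g(y)\le T$. By Theorem~\ref{thm:count}, one of the following holds:
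\begin{itemize}
\item $x\in E$ or $y\in E'$;
\item $x$ does not escape;
\item $\theta(x)\in R'$ for some $\theta\in\cM(f,g)$.
\end{itemize}
The first case accounts for at most $2\eta N(T)$ values. The other two account for $o(N(T))$, by Propositions~\ref{prop:regular}(3) and~\ref{prop:sym}. Thus (b) fails, and Theorem~\ref{thm:main} is proved. Together with Remark~\ref{rem:hyp} it gives Theorem~\ref{thm:size}(1).

\section{Point counting and Green functions: tools for Theorem~\ref{thm:count}}

We state the two counting results that we need, and then prove the functional statements that go with them.

\subsection{Definable sets}

Here \emph{definable} means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. An irreducible variety $W\subset\C^k$ is \emph{inscribed} in $X\subset\R^k$ if it is defined over $\R$ and $X$ contains a non-empty open subset of the set of smooth real points of $W$. In particular, every point of $X$ is inscribed in $X$.

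\begin{Thm}[Pila--Wilkie, Pila]\label{thm:PW}
Let $X\subset\R^k$ be definable and let $\varepsilon>0$. There is $D$ such that, for every $H\ge1$, the rational points of $X$ of multiplicative height at most $H$ lie on $O(H^\varepsilon)$ varieties of degree at most $D$ inscribed in $X$.
\end{Thm}

This is a restatement of the block form \cite[Theorem~3.6]{Pila} of the theorem of \cite{PW}. That result covers the points by $O(H^\varepsilon)$ definable blocks $B\subset X$. Each block has the same dimension $w$ at all of its points, and lies in a semialgebraic set of dimension $w$ and bounded complexity. The Zariski closure $V$ of that semialgebraic set has dimension $w$ and bounded degree. The smooth points of $V$ near which $B$ coincides with $V(\R)$ are dense in $B$. Hence the components of $V$ inscribed in $X$ cover $B$.

\subsection{Algebraic curves}

The following bounds are due to Heath-Brown and to Bombieri and Pila over $\Q$. For number fields see \cite{PS}.

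\begin{Thm}\label{thm:curves}
Let $Y$ be a geometrically irreducible curve of degree $k$ over $K$, and let $\varepsilon>0$.
\begin{enumerate}
\item If $Y\subset\mathbb P^3$, then $Y(K)$ has $O(e^{(2n/k+\varepsilon)T})$ points of absolute logarithmic height at most $T$.
\item If $Y\subset\mathbb A^2$, then $Y(\cO_K)$ has $O(e^{(n/k+\varepsilon)T})$ points whose coordinates have all their conjugates bounded by $e^T$.
\end{enumerate}
The constants depend only on $K$, $k$ and $\varepsilon$.
\end{Thm}

\subsection{Green functions}

Let $P$ be a non-integrable complex polynomial. Denote by $J_P$ its Julia set, by $\Omega_P\subset\mathbb P^1(\C)$ its basin of infinity, and by $G_P$ its Green function. The set $J_P=\partial\Omega_P$ is perfect and $\Omega_P$ is connected. The function $G_P$ is continuous and subharmonic on $\C$. It is positive and harmonic on $\Omega_P\cap\C$ and zero elsewhere. Thus
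\[
u_P=2\,\partial G_P/\partial z
\]
is holomorphic on $\Omega_P\cap\C$.

The measure of maximal entropy of $P$ is $\frac1{2\pi}\Delta G_P$, and its Hausdorff dimension $\alpha$ is at most $1$ \cite{Przytycki}. Zdunik \cite{Zdunik} proved that this measure is singular with respect to $\alpha$-dimensional Hausdorff measure unless the map is critically finite with parabolic orbifold. The polynomials with that property are the integrable ones. Consequently $\Delta G_P$ is carried by a set of length zero.

A holomorphic germ is \emph{holonomic} if it satisfies a non-zero linear differential equation with polynomial coefficients. Part (3) of the next lemma also follows from the hypertranscendence theorem of Becker and Bergweiler \cite{BB}.

\begin{Lem}\label{lem:green}
\leavevmode
\begin{enumerate}
\item No real-analytic arc contained in $J_P$ has a one-sided neighbourhood contained in $\Omega_P$.
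\item Let $U\subset\C$ be a disc meeting $J_P$, and let $V$ be a component of $U\cap\Omega_P$. Then $u_P|_V$ has no holomorphic extension to $U$.
\item No germ of $u_P$ is holonomic.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Given such an arc, reflect $G_P$ across it. Near a general point of the arc we obtain a holomorphic coordinate $\zeta$ with $G_P=\im\zeta$ on $\{\im\zeta\ge0\}$. The function $G_P-\max(\im\zeta,0)$ is continuous and non-negative. It vanishes for $\im\zeta\ge0$ and is subharmonic for $\im\zeta<0$, so it is subharmonic everywhere. Hence $\Delta G_P$ dominates $\Delta\max(\im\zeta,0)$, which is length measure on $\{\im\zeta=0\}$. This contradicts Zdunik's theorem.

(2) If there is an extension, then $G_P$ agrees on $V$ with a non-constant harmonic function $\phi$ on $U$. We have $\phi>0$ on $V$, and $\phi=0$ on the non-empty set $\partial V\cap U\subset J_P$. So $V$ is a component of $\{\phi>0\}$, and its boundary contains an arc of the kind excluded by (1).

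(3) The differential equation would hold throughout $\Omega_P\cap\C$. Take a disc $U$ meeting $J_P$ and containing no singular point of the equation. Every local solution extends to $U$, contrary to (2).
\end{proof}

The next lemma is an instance of Abel's elimination method; see \cite{Pirio}.

\begin{Lem}\label{lem:abel}
Let $W$ be an irreducible complex variety and let $z_0,\dots,z_k\in\C(W)$ be non-constant. Suppose that $z_0$ and $z_i$ are algebraically independent for each $i\ge1$. Let $u_0,\dots,u_k$ be holomorphic germs such that $\sum_iu_i(z_i)\,dz_i$ agrees with a rational one-form on a non-empty open subset of $W(\C)$. Then $u_0$ is holonomic.
\end{Lem}

\begin{proof}
Contracting with a rational vector field gives a relation
\[
\sum_{i=0}^{j}\sum_{l}c_{il}\,u_i^{(l)}(z_i)\in\C(W),\qquad c_{il}\in\C(W),
\]
with $j=k$, in which the $c_{0l}$ are not all zero. Suppose that $j\ge1$ and that some $c_{jl}$ is non-zero. Divide by it, and apply a derivation $\xi$ of $\C(W)$ with $\xi z_j=0$ and $\xi z_0=1$. The new relation has the same form and fewer non-zero coefficients $c_{jl}$. It still involves $u_0$, since the highest derivative of $u_0$ that occurs goes up by one.

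Repeating this step, we reach a relation with $j=0$. Restrict it to a general algebraic curve meeting the given open set. We obtain a non-trivial linear differential equation for $u_0$, possibly inhomogeneous, with algebraic coefficients. The derivatives of $u_0$ therefore span a finite-dimensional space over $\C(z)$.
\end{proof}

\begin{Lem}\label{lem:mobius}
Let $P$ and $Q$ be non-integrable complex polynomials, and let $\mu$ be a M\"obius transformation. Suppose that $\beta=u_P-(u_Q\circ\mu)\mu'$ is an algebraic function on some disc in $\Omega_P\cap\mu^{-1}(\Omega_Q)$. Then $\mu$ is affine and $\mu(J_P)=J_Q$.
\end{Lem}

\begin{proof}
Let $\Omega$ be the component of $\Omega_P\cap\mu^{-1}(\Omega_Q)$ containing the disc, and put $p=\mu^{-1}(\infty)$. The minimal equation of $\beta$ holds throughout $\Omega$. Choose a finite set $\Xi$ containing $p$ and $\infty$ such that the roots of this equation are holomorphic and pairwise distinct on every disc $U$ avoiding $\Xi$. The restriction of $\beta$ to any connected open subset of $U\cap\Omega$ then extends holomorphically to $U$.

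Suppose that $\partial\Omega$ meets $\mu^{-1}(\Omega_Q)$. A point of this intersection lies in $J_P$. It is not isolated in $\partial\Omega$, because $J_P$ is perfect, so we may choose it outside $\Xi$. Take a disc $U\subset\mu^{-1}(\Omega_Q)\setminus\Xi$ around it, and a component $V$ of $U\cap\Omega_P$ that meets $\Omega$. Then $V\subset\Omega$, and $u_P=\beta+(u_Q\circ\mu)\mu'$ extends from $V$ to $U$. This contradicts Lemma~\ref{lem:green}(2). Hence $\Omega=\mu^{-1}(\Omega_Q)$. Exchanging the roles of $P$ and $Q$ gives $\Omega=\Omega_P$, and so $\mu(J_P)=J_Q$.

It remains to exclude $p\ne\infty$. In that case $\psi=G_P-G_Q\circ\mu$ is continuous on $\C\setminus\{p\}$, vanishes outside $\Omega$, and is harmonic and non-constant on $\Omega\setminus\{p,\infty\}$. We claim that it is harmonic on every disc $U$ that avoids $\Xi$ and meets $J_P$.

Let $V$ be a component of $U\cap\Omega$. On $V$ the function $\psi$ agrees with a non-constant harmonic function $\phi$ on $U$, and $\partial V\cap U\subset\{\phi=0\}$. Each component of $U\setminus\{\phi=0\}$ is therefore contained in $V$ or disjoint from it, and at least one is contained in $V$. Consider a smooth arc of $\{\phi=0\}$ bordering a component contained in $V$. By Lemma~\ref{lem:green}(1) the arc is not contained in $J_P$, so it contains a point of $V$. The component on its other side then lies in $V$ as well. The critical points of $\phi$ do not disconnect $U$, so $V$ contains every component. Thus $V$ is dense in $U$, and $\psi=\phi$ on $U$ by continuity. This proves the claim.

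Isolated singularities of a bounded harmonic function are removable, so $\psi$ is harmonic on $\C\setminus\{p\}$. The function $\psi-\log|z-p|$ is bounded near $p$ and near $\infty$, and hence is constant. As $\psi$ vanishes on $J_P$, this set lies on a circle. After an affine conjugation it is the unit circle. The identity $P(z)\overline P(1/z)=1$ then holds on the infinite set $J_P$, and hence everywhere. So $P$ is a monomial, which is a contradiction.
\end{proof}

\section{Counting coincidences}

We now prove Theorem~\ref{thm:count}. By Proposition~\ref{prop:regular}(1), we can fix $\delta$ so that, for large $T$, each of $R(T)$ and $R'(T)$ has at most $\eta N(T)/2$ points that are not $\delta$-regular. We put these points into $E$ and $E'$. It will suffice to add $o(N(T))$ further points.

Choose one integer $\nu$ for which Proposition~\ref{prop:regular}(2) holds for both systems, and write $r(x)$ and $r'(y)$ for the resulting integers. The letters $\sigma$ and $\tau$ denote complex embeddings of $K$ and of $L$. They define coordinates $x_\sigma$ on $K\otimes\C$ and $y_\tau$ on $L\otimes\C$. We abbreviate $G_{\sigma(f)}$, $u_{\sigma(f)}$ to $G_\sigma$, $u_\sigma$, and $G_{\tau(g)}$, $u_{\tau(g)}$ to $G_\tau$, $u_\tau$.

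Let $x\in R^+(T)$ and $y\in R'(T)$ be $\delta$-regular points with $\hh_f(x)=\hh_g(y)$. Put
\[
A=\{\sigma:G_\sigma(\sigma x)>0\},\qquad
B=\{\tau:G_\tau(\tau y)>0\},\qquad
\rho=r'(y)^n/r(x)^m.
\]
The sets $A$ and $B$ are stable under complex conjugation, and $A$ is non-empty. There are finitely many possibilities for them, so we treat one at a time. The equality of heights says that $(x,y,\rho)$ lies in the subset $X$ of $(K\otimes\R)\times(L\otimes\R)\times\R_{>0}$ defined by
\begin{gather}
G_\sigma(x_\sigma)\ge\delta\quad(\sigma\in A),\qquad
G_\tau(y_\tau)\ge\delta\quad(\tau\in B),\notag\\
\nu m\sum_{\sigma\in A}G_\sigma(x_\sigma)-\nu n\sum_{\tau\in B}G_\tau(y_\tau)=\log\rho.\label{eq:X}
\end{gather}
The set $X$ is definable. Indeed, $\{G_P\ge\delta\}\cup\{\infty\}$ is a compact subset of $\Omega_P$, the function $G_P$ is real-analytic at its finite points, and $G_P-\log|z|$ is real-analytic at $\infty$.

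With respect to $\Q$-bases of $K$ and $L$, the point $(x,y,\rho)$ is rational and has logarithmic height $O(T)$. By Theorem~\ref{thm:PW} with $\varepsilon$ small enough, all these points lie on $O(e^{T/4})$ varieties inscribed in $X$, of degree at most a constant $D$. Fix one such variety $W$. We shall show that, after $O(e^{-T/3}N(T))$ points are added to $E$ and $E'$, every remaining pair $(x,y)$ on $W$ satisfies $y=\theta(x)$ for some $\theta\in\cM(f,g)$. The implied constant will not depend on $W$.

If $W$ does not dominate $K\otimes\C$, its projection lies on a hypersurface of degree at most $D$. We add the points of $R(T)$ on that hypersurface to $E$, which Proposition~\ref{prop:boxes}(3) allows. We proceed in the same way if $W$ does not dominate $L\otimes\C$. From now on $W$ dominates both spaces.

\begin{Lem}\label{lem:curve}
There are $\sigma\in A$ and $\tau\in B$ such that $(x_\sigma,y_\tau)$ maps $W$ dominantly to an irreducible curve $Y\subset\C^2$ of degree at most $D$. Both coordinates are non-constant on $Y$. For some local branch $w=w(z)$ of $Y$, the function
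\begin{equation}\label{eq:alg}
m\,u_\sigma(z)-n\,u_\tau(w(z))\,w'(z)
\end{equation}
is defined and algebraic.
\end{Lem}

\begin{proof}
At real points we have
\[
dG_\sigma(x_\sigma)=\tfrac12\bigl(u_\sigma(x_\sigma)\,dx_\sigma+u_{\bar\sigma}(x_{\bar\sigma})\,dx_{\bar\sigma}\bigr),
\]
and similarly for $\tau$. Differentiating \eqref{eq:X} therefore gives
\begin{equation}\label{eq:form}
m\sum_{\sigma\in A}u_\sigma(x_\sigma)\,dx_\sigma-n\sum_{\tau\in B}u_\tau(y_\tau)\,dy_\tau=\frac{d\rho}{\nu\rho}
\end{equation}
on an open set of smooth real points of $W$. Both sides are holomorphic, so the identity holds on an open subset of $W(\C)$.

By Lemmas~\ref{lem:abel} and~\ref{lem:green}(3), each coordinate on the left of \eqref{eq:form} is algebraically dependent, as a function on $W$, on one of the others. The $x_\sigma$ are algebraically independent on $W$, and so are the $y_\tau$. Algebraic dependence therefore defines a bijection between $A$ and $B$. Choose a matched pair $(\sigma,\tau)$, and let $Y$ be the closure of the image of $W$.

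The map $W\to K\otimes\C$ is a submersion at a general point of the open set where \eqref{eq:form} holds. Through such a point there is a germ of an algebraic curve on which $x_\sigma$ is a local coordinate and all other $x_{\sigma'}$ are constant. The $y_{\tau'}$ with $\tau'\in B\setminus\{\tau\}$ are constant on it too. Restricting \eqref{eq:form} to this germ shows that \eqref{eq:alg} is algebraic.
\end{proof}

Let $F(z,w)=0$ be an irreducible equation of $Y$, scaled so that one coefficient is $1$. Every pair $(x,y)$ on $W$ satisfies $F(\sigma x,\tau y)=0$.

Suppose that $\tau L\not\subset\sigma K$. There is an automorphism $\gamma$ of $\C$ that fixes $\sigma K$ pointwise and satisfies $\gamma\tau\ne\tau$. Our pairs then also satisfy $F^\gamma(\sigma x,\gamma\tau y)=0$. The polynomials $F(z,y_\tau)$ and $F^\gamma(z,y_{\gamma\tau})$ are coprime, so their resultant in $z$ is a non-zero polynomial of bounded degree on $L\otimes\C$. It vanishes at every $y$ under consideration. By Proposition~\ref{prop:boxes}(3), we may add these points to $E'$. The case $\sigma K\not\subset\tau L$ is symmetric.

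We may thus assume that $\sigma K=\tau L$. In particular $n=m$, and we identify both fields with this subfield of $\C$. If $F\notin K[z,w]$, then $F$ has a conjugate over $K$ that is coprime to it. B\'ezout's theorem leaves at most $D^2$ pairs, and we add their first coordinates to $E$. So assume that $Y$ is defined over $K$.

Suppose that $Y$ is not the graph of a M\"obius transformation. If one of the systems has type (II), then $N(T)\gg e^{2nT}$. The closure of $Y$ in $\mathbb P^1\times\mathbb P^1$ has degree at least $3$ in the Segre embedding, and our pairs have height at most $2T+O(1)$ there. By Theorem~\ref{thm:curves}(1) their number is
\[
O\bigl(e^{(4n/3+2\varepsilon)T}\bigr)=O\bigl(e^{-T/3}N(T)\bigr).
\]
If both systems have type (I), Proposition~\ref{prop:boxes}(1) covers the pairs by $T^{O(1)}$ sets $\lambda\cB(T)\times\lambda'\cB(T)$. The curve $Y$ is not a line, and rescaling the coordinates does not change its degree. By Theorem~\ref{thm:curves}(2) the number of pairs is
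\[
O\bigl(T^{O(1)}e^{(n/2+\varepsilon)T}\bigr)=O\bigl(e^{-T/3}N(T)\bigr).
\]
In either case we add their first coordinates to $E$.

Finally, suppose that $Y$ is the graph of $\mu\in\mathrm{PGL}_2(K)$. Since $n=m$, Lemmas~\ref{lem:curve} and~\ref{lem:mobius} show that $\mu$ is affine and carries the Julia set of $\sigma(f)$ onto that of $\tau(g)$. Together with the isomorphism $\tau^{-1}\sigma\colon K\to L$, it defines an element $\theta\in\cM(f,g)$. Every pair on $W$ then satisfies $y=\theta(x)$.

Summing over the choices of $A$, $B$ and $W$, we have added
\[
O\bigl(e^{T/4}e^{-T/3}N(T)\bigr)=o(N(T))
\]
points to $E$ and $E'$. This proves Theorem~\ref{thm:count}. \qed

\end{document}
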